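\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defini}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cat}{{}^{\frown}}

\title[The u-weak ordinals]{Unresetting $\alpha$-Register Machines and the u-Weak Ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An ordinal $\alpha$ is u-weak if every halting computation of an unresetting $\alpha$-register machine takes fewer than $\alpha$ steps. Carl asked in \cite{Zoo} for a characterization of these ordinals. We show that $\alpha>\omega$ is u-weak if and only if it is admissible and satisfies a pigeonhole principle for inferior limits of $\alpha$-recursive functions. Unless $L_\alpha$ has a singular largest cardinal, this means exactly that $\alpha$ is recursively $\alpha$-Mahlo. Above a singular cardinal much less is needed, and the threshold depends on the cofinality.
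\end{abstract}

\maketitle

\section{Introduction}

Register machines with transfinite running time go back to Koepke \cite{Ko1}, who proposed in \cite{Ko2} to let the registers range over an arbitrary ordinal $\alpha$. In the unresetting version, the $\alpha$-wITRM, a computation breaks down when the inferior limit of a register reaches $\alpha$. For some $\alpha$, this bound on space is also a bound on time: every halting computation has length less than $\alpha$. Such ordinals are called \emph{u-weak}.

Carl \cite{Zoo} showed that $\Pi_3$-reflecting ordinals are u-weak, which improves a result on $\Sigma_2$-admissible ordinals from \cite{Book}, and that u-weak ordinals are admissible. He left the characterization of the u-weak ordinals open \cite[Section 5]{Zoo}. The machines were studied further in \cite{Lower} and \cite{Melodies}, but as far as we know, even the least u-weak ordinal has not been identified.

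In this paper, we solve this problem. An ordinal $\alpha>\omega$ is u-weak if and only if it is admissible and every $\alpha$-recursive function $f:\alpha\to\rho\times\rho$ with $\rho<\alpha$ has the same inferior limit at two different limit ordinals below $\alpha$ (Theorem \ref{main}). We then evaluate this condition (Theorem \ref{classification}). If $L_\alpha$ has no largest cardinal, or a regular one, then $\alpha$ is u-weak if and only if it is recursively $\alpha$-Mahlo. If the largest cardinal $\kappa$ of $L_\alpha$ is singular in $L_\alpha$, the right condition is recursive Mahloness for cofinality $\omega$, and mere admissibility for uncountable cofinality. The last two statements are proved with at most one exception $\alpha$ for each $\kappa$, namely a level at which a new bounded subset of $\kappa$ appears. Theorem \ref{main} covers these levels too, but there we determine the required degree of Mahloness only up to one step.

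Our starting point is Carl's work \cite{Space} on Infinite Time Turing Machines whose snapshots come from a small, effectively listed set. There, such a list is combined with the strong loop criterion to control the computation, while register machines show that simple snapshots are compatible with very long running times. Both observations have counterparts here. If an $\alpha$-wITRM survives time $\alpha$, its snapshots come from a single element of $L_\alpha$ at a closed unbounded set of times, and by the strong loop criterion they determine those times up to finitely many possibilities. Conversely, a system of small snapshots that determine the time lets a machine run past $\alpha$. Most of our work goes into deciding when such a system exists.

\section{Preliminaries}

Throughout, $\alpha>\omega$. An $\alpha$-wITRM has finitely many registers holding ordinals below $\alpha$. It can clear, increment and copy registers, and jump if two registers agree. At limit times, the program line and the register contents are the inferior limits of their earlier values. The computation is undefined if one of these is $\alpha$. A \emph{snapshot} is the tuple consisting of the program line and the register contents. As in \cite{Zoo}, parameters are allowed, i.e., the initial contents are arbitrary.

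Tuples of ordinals are compared coordinatewise, and their minima and suprema are formed coordinatewise. We write $\|c\|$ for the natural (Hessenberg) sum of the coordinates of $c$. If $c\le c'$ and $c\ne c'$, then $\|c\|<\|c'\|$. For a sequence $f$ of tuples and a limit ordinal $\delta$, put
\[
\ul f(\delta)=\liminf_{\eta\to\delta}f(\eta)=\sup_{s<\delta}\ \min f[s,\delta).
\]
If $f$ is ordinal-valued, then $\ul f(\delta)\le b$ if and only if $f(\eta)\le b$ for cofinally many $\eta<\delta$. We need two facts about the machines.

\begin{itemize}
\item[(M1)] (\cite{KM}, \cite[Section 2]{Zoo}) Let $c(t)$ be the snapshot at time $t$. A \emph{strong loop} is a pair $s<t$ with $c(s)=c(t)\le c(u)$ for all $u\in[s,t]$. A computation with a strong loop does not halt.
\item[(M2)] (\cite{KS}, \cite[Theorem 3.3.3]{Book}, \cite[Section 2]{Zoo}) If $\alpha$ is exponentially closed, every $\Delta_1(L_\alpha)$ relation on $\alpha$ is decided by a register program that takes fewer than $\alpha$ steps on each input. No overflow can occur in so short a run.
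\end{itemize}

Our programs are built from loops, so that at a limit of passes through a loop, control returns to its first line. Subroutines work on copies of their inputs, and their registers are cleared after each call. These registers therefore contain $0$ at limits of calls.

Let $\alpha$ be admissible. As usual, \emph{$\alpha$-finite} means being an element of $L_\alpha$, and \emph{$\alpha$-recursive} means $\Delta_1(L_\alpha)$ with parameters. An \emph{$\alpha$-club} is an $\alpha$-recursive closed unbounded set of limit ordinals below $\alpha$. The \emph{projectum} $\alpha^*$ is the least ordinal into which $L_\alpha$ can be injected $\alpha$-recursively. The following facts are standard, see \cite{Ba} and \cite[Chapter VII]{Sa}.

\begin{itemize}
\item[(A1)] The $\alpha$-recursive functions are closed under recursion. Unbounded $\alpha$-recursive subsets of $\alpha$ have order type $\alpha$. An $\alpha$-finite well-ordering has an $\alpha$-finite isomorphism to an ordinal.
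\item[(A2)] The common limit points below $\alpha$ of a uniformly $\alpha$-recursive sequence of at most $\omega$ unbounded sets form an $\alpha$-club. So do the limit ordinals $\delta<\alpha$ for which $L_\delta$ satisfies a given $\Pi_2$ statement true in $L_\alpha$.
\item[(A3)] If $\alpha^*<\alpha$, then $\alpha^*$ is the largest cardinal of $L_\alpha$. Every $\Sigma_1(L_\alpha)$ subset of an ordinal below $\alpha^*$ is $\alpha$-finite. Consequently, if an $\alpha$-recursive $S\subseteq\alpha$ has an $\alpha$-recursive finite-to-one map into an $\alpha$-finite set of $L_\alpha$-cardinality less than $\alpha^*$, then $S$ is $\alpha$-finite and $\otp(S)<\alpha^*$.
\item[(A4)] If $\alpha^*=\alpha$, then $L_\beta\prec_{\Sigma_1}L_\alpha$ for unboundedly many $\beta<\alpha$, and every such $\beta$ is admissible. If $\beta$ is an uncountable cardinal of $L_\alpha$, then $L_\beta\prec_{\Sigma_1}L_\alpha$, $\beta$ is admissible, and every $\alpha$-finite bounded subset of $\beta$ belongs to $L_\beta$.
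\end{itemize}

We use the usual iteration of the recursive Mahlo operation, cf.\ \cite{RA}.

\begin{defini}
An ordinal $\delta$ is \emph{recursively $\gamma$-Mahlo}, or \emph{$\gamma$-Mahlo} for short, if $\delta>\omega$ is admissible and, for each $\gamma'<\gamma$, every $\delta$-club has a $\gamma'$-Mahlo element. Let $d(\delta)$ be the least $\gamma$ such that $\delta$ is not $\gamma$-Mahlo.
\end{defini}

Thus $1$-Mahlo means recursively Mahlo. We have $d(\delta)\le\delta+1$, and $d$ is uniformly $\Delta_1$ over the admissible levels of $L$. If $\delta>\omega$ is admissible, then some $\delta$-club consists of ordinals $\delta'$ with $d(\delta')<d(\delta)$.

\begin{lemma}\label{stable}
(Folklore) Let $\alpha$ be admissible. If $\beta\in(\omega,\alpha)$ is admissible and $L_\beta\prec_{\Sigma_1}L_\alpha$, then $\beta$ is $\beta$-Mahlo. If $\alpha^*=\alpha$, then $\alpha$ is $\alpha$-Mahlo.
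\end{lemma}
\begin{proof}
We show by induction on $\gamma\le\beta$ that $\beta$ is $\gamma$-Mahlo. Let $\gamma'<\gamma$, and let a $\Sigma_1$ formula $\phi$ define a $\beta$-club $D$ over $L_\beta$. In $L_\alpha$, there is a $\gamma'$-Mahlo ordinal $\delta$ such that $\phi$ defines an unbounded subset of $\delta$ over $L_\delta$, namely $\beta$. By elementarity there is such a $\delta<\beta$, and $\delta\in D$ since $D$ is closed. The second claim follows from (A4), because an $\alpha$-club contains all sufficiently large $\beta<\alpha$ with $L_\beta\prec_{\Sigma_1}L_\alpha$.
\end{proof}

\begin{lemma}\label{admissible}
(Cf.\ \cite{Zoo}) If $\alpha$ is u-weak, then $\alpha$ is admissible.
\end{lemma}
\begin{proof}
Two nested loops counting to $\beta$ and $\gamma$ take at least $\beta\cdot\gamma$ steps, so $\alpha$ is closed under multiplication. Suppose that $\alpha$ is not admissible. Then an $\alpha$-wITRM computes a cofinal map $F:\gamma\to\alpha$ with $\gamma<\alpha$. If $\alpha$ is not exponentially closed, take $F(\iota)=\beta^\iota$ for suitable $\beta$ and $\gamma$. Otherwise, take a cofinal map with a $\Delta_1(L_\alpha)$ graph and search for its values using (M2). The program that computes $F(\iota)$ and counts up to it, for each $\iota<\gamma$ in turn, halts after at least $\alpha$ steps.
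\end{proof}

\section{The connection between long computations and clocks}

In this section, $\alpha$ is admissible. A machine cannot pass time $\alpha$ by counting in one register. It can avoid the overflow by moving the count back and forth between two registers, but then it forgets the count at every limit. It needs bounded data from which the count can be recovered.

\begin{defini}
Let $f:\alpha\to\rho^n$ be $\alpha$-recursive, where $\rho<\alpha$, $0<n<\omega$, and $\rho^n$ is the set of $n$-tuples. We call $f$ a \emph{clock} for $\alpha$ if $\ul f$ is injective on some $\alpha$-club, and a \emph{coarse clock} if $\ul f$ is finite-to-one on some $\alpha$-club.
\end{defini}

Let $(\gamma_\eta:\eta<\alpha)$ enumerate the club, and put $f'(\eta)=\min f[\gamma_\eta,\gamma_{\eta+1})$. Then $\ul{f'}(\delta)=\ul f(\gamma_\delta)$ for limit $\delta<\alpha$. Whenever a clock or a coarse clock is given, we will therefore assume that the club consists of all limit ordinals below $\alpha$.

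\begin{lemma}\label{extract}
If $\alpha$ is not u-weak, then $\alpha$ has a coarse clock.
\end{lemma}
\begin{proof}
Let $c(t)$ be the snapshot at time $t$ of a computation that halts at a time $\ge\alpha$. Then $c\restriction\alpha$ is $\alpha$-recursive, and $r=c(\alpha)$ is a tuple of ordinals below $\alpha$. By (A2), the multiplicatively closed $\delta\in(\omega,\alpha)$ with $c(\delta)\le r$ form an $\alpha$-club $C$. The function $f(t)=\min(c(t),r)$ is bounded, and $\ul f(\delta)=c(\delta)$ for $\delta\in C$.

Suppose that one snapshot $e$ occurs at times $\delta_0<\delta_1<\dots$ in $C$. Let $m_k=\min c[\delta_k,\delta_{k+1})$. Since $\delta_k+\delta_{k+1}=\delta_{k+1}$, this is the minimum of the first $\delta_{k+1}$ snapshots of the computation started in $e$. Hence $m_{k+1}\le m_k$, and after discarding finitely many terms we may assume that all $m_k$ equal one tuple $m$.

The computation repeats the segment $[\delta_k,\delta_{k+1})$ another $\omega$ times, so $c(\delta_{k+1}\cdot\omega)=m$. All snapshots between $\delta_1\cdot\omega$ and $\delta_2\cdot\omega$ occur in $[\delta_1,\delta_3)$ and are thus $\ge m$. This is a strong loop, contrary to (M1). So $\ul f$ is finite-to-one on $C$.
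\end{proof}

\begin{lemma}\label{run}
If $\alpha$ has a clock, then $\alpha$ is not u-weak, and every subset of $\alpha$ in $L_{\alpha+1}$ is $\alpha$-wITRM-decidable.
\end{lemma}
\begin{proof}
Let $f$ be a clock. If $\ul f(\delta_0)=\ul f(\alpha)$ for some limit $\delta_0<\alpha$, replace $f$ by $\eta\mapsto f(\delta_0+\eta)$. Then $\ul f$ is injective on the limit ordinals $\le\alpha$.

Our program has $\ul f(\alpha)$ among its parameters. It uses registers $A=(A_1,\dots,A_n)$, $T$ and $T'$, and it works in rounds $\eta=1,2,\dots$, starting with $T=1$. Each round consists of the following steps.
\begin{enumerate}
\item If $T=0$ and $A=\ul f(\alpha)$, halt. If $T=0$ and $A\neq\ul f(\alpha)$, search for the limit ordinal $\delta$ with $\ul f(\delta)=A$ and copy it to $T$.
\item Compute $f(T)$ and copy it to $A$.
\item Increment $T$. Copy $T$ to $T'$, clear $T$, copy $T'$ to $T$, and clear $T'$.
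\end{enumerate}
The searches in (1) and (2) use (M2).

We check by induction that $T=\eta$ after step (1) of round $\eta<\alpha$. This is clear for successors. Let $\delta\le\alpha$ be a limit. From round $s+1$ until the start of round $\delta$, the contents of $A_i$ are the values $f_i(\eta)$ with $s\le\eta<\delta$ and the values $\ul{f_i}(\eta)$ for limits $\eta\in(s,\delta)$. The latter are at least $\min f_i[s,\delta)$. Hence round $\delta$ starts with $A=\ul f(\delta)$. The parameters are unchanged, and all other registers contain $0$. So there is no overflow, and step (1) recovers $\delta$ if $\delta<\alpha$ and halts if $\delta=\alpha$.

The program thus halts after at least $\alpha$ steps. By calling a decision procedure in each round, and once for $\eta=0$, we see that the decidable relations are closed under quantification over $\alpha$. Together with (M2) and an $\alpha$-recursive bijection between $\alpha$ and $L_\alpha$, this gives the second claim.
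\end{proof}

\begin{lemma}\label{upper}
If $\alpha$ has a coarse clock, then $\alpha$ is not $\alpha$-Mahlo. In particular, $\alpha^*<\alpha$.
\end{lemma}
\begin{proof}
Fix a $\Sigma_1$ definition of a coarse clock $f:\alpha\to\rho^n$. Call a limit $\delta\in(\rho,\alpha]$ good if this definition yields a total function on $\delta$ over $L_\delta$. We claim that $\|\ul f(\delta)\|\ge\gamma$ whenever $\delta$ is good and $\gamma$-Mahlo.

We use induction on $\gamma$. Let $\gamma'<\gamma$. By (A2) for $\delta$, the good $\delta'<\delta$ with $\ul f(\delta')\le\ul f(\delta)$ form a $\delta$-club. Equality holds for only finitely many of them. So the club has a $\gamma'$-Mahlo element $\delta'$ with $\ul f(\delta')\ne\ul f(\delta)$, and $\|\ul f(\delta)\|>\|\ul f(\delta')\|\ge\gamma'$.Since $\alpha$ is good and $\|\ul f(\alpha)\|<\alpha$, the first assertion follows. The second is Lemma \ref{stable}.
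\end{proof}

\section{Constructing clocks}

Throughout this section, $\alpha$ is admissible, $\kappa=\alpha^*<\alpha$, and $p:L_\alpha\to\kappa$ is an $\alpha$-recursive injection. Regularity and cofinality are meant in the sense of $L_\alpha$.

We first explain the idea. To identify a limit ordinal $\delta$,we look for a set that is cofinal in $\delta$ and has no later elements, and we try to make the inferior limit point to this set. We cannot know in advance which set will do. So we list all candidates, give each a rank, and search for one of least rank on a tree of strategies, as in infinite injury priority arguments \cite{So}. With a transfinite list, the search can fail at a limit position of the list. The ordinals at which this may happen will be identified by a second coordinate.

A \emph{list} is a uniformly $\alpha$-recursive sequence $(T_e:e<\Theta)$ of subsets of $\alpha$, where $\Theta<\alpha$, together with an $\alpha$-finite function assigning an ordinal \emph{rank} to each $e<\Theta$. We say that $e$ is \emph{active} at a limit ordinal $\delta$ if $T_e\cap\delta$ is cofinal in $\delta$. We call $\delta$ \emph{settled} if the following hold.
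\begin{itemize}
\item[(S1)] Some $e$ is active at $\delta$, and $T_e\subseteq\delta$ for each $e$ of least rank among those active at $\delta$.
\item[(S2)] For each $e$ active at $\delta$, the union of the sets $T_{e'}\cap\delta$, where $e'<e$ is not active at $\delta$, is bounded in $\delta$.
\end{itemize}

\begin{lemma}\label{selection}
For every list, there are $\alpha$-recursive functions $g,a:\alpha\to\alpha$, with $g$ bounded, such that for each settled $\delta<\alpha$:
\[
a(\delta)<\ul g(\delta),\quad\text{and no limit $\delta'\in(\delta,\alpha)$ has } a(\delta)<\ul g(\delta')\le\ul g(\delta).
\]
\end{lemma}
\begin{proof}
Let $\mathcal T$ be the tree of finite sequences from $\Theta$ with strictly decreasing ranks. It is well-founded and $\alpha$-finite, so its Kleene--Brouwer ordering has order type less than $\alpha$. The positions of the nodes extending $s$, including $s$ itself, form an interval $[a_s,b_s)$. The positions below $a_s$ belong to the nodes to the left of $s$.

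We define $s_\eta\in\mathcal T$ by recursion, and say that $\eta$ \emph{visits} $s$ if $s\subseteq s_\eta$. At stage $\eta$, call $e$ \emph{eligible at $s$} if $s\cat e\in\mathcal T$ and $T_e$ has an element $t\le\eta$ that is greater than every earlier stage visiting $s$. To obtain $s_\eta$, start at the empty node and append the least eligible $e$ as long as there is one. Let $g(\eta)$ be the position of $s_\eta$ plus $1$. Then
\[
a_s<\ul g(\delta)\le b_s \tag{$1$}
\]
holds if and only if cofinally many $\eta<\delta$ visit $s$ and $s_\eta$ is not to the left of $s$ for any sufficiently large $\eta<\delta$. If $\eta<\eta'$ both visit $u\cat e$, then $T_e$ meets $(\eta,\eta']$. So (1) implies that all entries of $s$ are active at $\delta$.

For a limit $\delta$, form $s(\delta)$ by starting at the empty node and repeatedly appending the least $e$ that is active at $\delta$ and keeps the sequence in $\mathcal T$. Put $a(\delta)=a_{s(\delta)}$. This is $\alpha$-recursive.

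Let $\delta$ be settled. We show (1) for all $s\subseteq s(\delta)$ by induction. It is trivial for the empty node. Assume it for $s$, and let $s\cat e\subseteq s(\delta)$. Choose $\eta_0<\delta$ visiting $s$ and lying above the bound given by (S2). At stages in $(\eta_0,\delta)$, no inactive $e'<e$ is eligible at $s$. No active $e'<e$ is eligible either, since $s\cat e'\notin\mathcal T$. For each $t\in T_e\cap(\eta_0,\delta)$, the first stage $\ge t$ that visits $s$ finds $e$ eligible and therefore visits $s\cat e$. This gives (1) for $s\cat e$.

In particular, $a(\delta)<\ul g(\delta)$. The last entry $e$ of $s(\delta)$ has least rank among those active at $\delta$, so $T_e\subseteq\delta$. If $a(\delta)<\ul g(\delta')\le\ul g(\delta)$, then (1) holds for $s(\delta)$ and $\delta'$. Hence $e$ is active at $\delta'$, and $\delta'\le\delta$.
\end{proof}

The next lemma supplies candidates.

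\begin{lemma}\label{candidates}
There are an $\alpha$-club $C_0$ and uniformly $\alpha$-recursive sets $W_e\subseteq\alpha$, $e<\kappa$, such that each $\delta\in C_0$ is a limit point of some $W_e$ with the following properties.
\begin{enumerate}
\item[(a)] If $\delta$ is admissible, then $d(\delta')<d(\delta)$ for all limit points $\delta'<\delta$ of $W_e$.
\item[(b)] If $\delta$ is not admissible, then $\otp(W_e\cap\delta)\le\kappa$, and the inequality is strict if $\kappa$ is singular.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a $\Sigma_1$ definition of $p$ with parameter $q$. If $\kappa$ is singular, also fix an $\alpha$-finite increasing cofinal map from some $\nu<\kappa$ into $\kappa$. Let $C_0$ consist of the limits of limit ordinals $\delta>\kappa$ such that $L_\delta$ contains these objects and satisfies the $\Pi_2$ statement that $p$ is total and its restriction to each set is a set.

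If $e<\kappa$ codes a first-order formula $\psi$ and an ordinal $\xi<\kappa$, let $W_e$ be the set of limit $\eta>\kappa$ with $q\in L_\eta$ and
$L_\eta\models\exists x\,(p(x)=\xi\wedge\psi(x))$.
Let $\delta\in C_0$, $x\in L_\delta$ and $\xi=p(x)$. Then $W_e$ is contained in
\[
Z=\{\eta:\eta\text{ is a limit},\ x\in L_\eta,\ L_\eta\models\psi(x)\},
\]
and it contains a final segment of $Z\cap\delta$ if $Z$ is cofinal in $\delta$. So it suffices to find $\psi$ and $x$ for which $Z$ has the desired properties.

If $\delta$ is admissible, take a $\delta$-club $D$ on which $d$ is less than $d(\delta)$. Let $\psi(x)$ say that a fixed $\Sigma_1$ definition of $D$ with parameter $x$ holds of unboundedly many ordinals. Then $Z\cap\delta$ is cofinal in $\delta$ and contained in $D$, which gives (a).

Otherwise, $L_\delta$ satisfies a statement $\forall u\in b\,\exists v\,\phi$, with $\phi$ a $\Delta_0$ formula, for which the witnesses $v$ cannot be bounded. As $p\restriction b\in L_\delta$, we may assume that $b=\kappa$. Let $\mu\le\kappa$ be least such that the witnesses for $u<\mu$ cannot be bounded. It is a limit ordinal. Let $j:\mu'\to\mu$ be the identity, unless $\mu=\kappa$ is singular; in that case let $j$ be our cofinal map from $\mu'=\nu$. Let $x$ be the tuple consisting of $j$ and the parameters of $\phi$. For $\iota<\mu'$, let $\eta_\iota$ be the least limit $\eta$ with $x\in L_\eta$ and $L_\eta\models\forall u<j(\iota)\,\exists v\,\phi$. This sequence is non-decreasing and cofinal in $\delta$. Being one of the $\eta_\iota$ is expressed over $L_\eta$ by a formula $\psi(x)$, and the resulting $Z$ has order type at most $\mu'$.
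\end{proof}

\subsection{Regular projectum}

\begin{prop}\label{regular}
If $\kappa$ is regular and $\alpha$ is not $\alpha$-Mahlo, then $\alpha$ has a clock with two coordinates.
\end{prop}
\begin{proof}
Choose $\rho<\alpha$ and an $\alpha$-club $C\subseteq C_0$ on which $d\le\rho$. For $\lambda\le\kappa$, put $Y_\lambda=\{x<\alpha:p(x)<\lambda\}$. Call a limit $\delta<\alpha$ \emph{long} if $Y_\lambda\cap\delta$ is bounded in $\delta$ for all $\lambda<\kappa$. This is an $\alpha$-recursive property. By regularity, it says that no $\alpha$-finite set of order type less than $\kappa$ is cofinal in $\delta$.

\smallskip\noindent\emph{The first coordinate.}
Arrange the pairs $(e,\gamma)\in\kappa\times(\rho+1)$ $\alpha$-finitely in order type $\kappa$. Give $(e,\gamma)$ rank $\gamma$, and let
\[
T_{(e,\gamma)}=\{\eta\in W_e:\text{no long limit point $\delta'\le\eta$ of $W_e$ has }d(\delta')\ge\gamma\}.
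\]
We claim that every long $\delta\in C$ is settled. Condition (S2) holds because each pair has fewer than $\kappa$ predecessors. For (S1), take $e$ from Lemma \ref{candidates}. In case (a), all limit points of $W_e$ below $\delta$ have smaller $d$-value than $\delta$. In case (b), none of them is long. So $(e,d(\delta))$ is active at $\delta$. An active pair $(e',\gamma')$ of least rank thus has $\gamma'\le d(\delta)$. As $\delta$ is a long limit point of $W_{e'}$, we get $T_{(e',\gamma')}\subseteq\delta$.

Let $g$ and $a$ be given by Lemma \ref{selection}. If $\kappa=\omega$, every limit ordinal is long, so $(g,0)$ is a clock. Assume from now on that $\kappa>\omega$.

\smallskip\noindent\emph{The second coordinate.}
To each long $x$ we assign an $\alpha$-finite club $K_x\subseteq x$, as an $\alpha$-recursive function of $x$. If $x\notin C$, let $K_x$ be the interval $(\sup(C\cap x),x)$. If $x\in C$, let $t$ be least such that $g>a(x)$ on $[t,x)$, and let $K_x$ be the set of limit points below $x$ of $\{\eta\in[t,x):g(\eta)\le\ul g(x)\}$. This is unbounded in $x$ because $x$ is long. In the second case,
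\[
a(x)<\ul g(\delta)\le\ul g(x)\quad\text{for all }\delta\in K_x. \tag{$2$}
\]

By simultaneous recursion we define $\alpha$-finite clubs $D_x\subseteq\kappa$ and a function $h:\alpha\to\kappa$. Call $\lambda<\kappa$ \emph{$\eta$-closed} if $\lambda\in D_x$ for all $x\in Y_\lambda\cap\eta$. These $\lambda$ form a diagonal intersection of clubs in $L_\alpha$, hence a club. Let $h(\eta)$ be the least $\eta$-closed $\lambda>p(\eta)$.

Let $\delta$ be a limit and $\lambda=\ul h(\delta)$. We record three properties, which depend only on the construction below $\delta$.
\begin{enumerate}
\item[(i)] $Y_\lambda\cap\delta$ is cofinal in $\delta$. Indeed, $p(\eta)<h(\eta)\le\lambda$ cofinally often.
\item[(ii)] If $\lambda<\kappa$, then $\lambda$ is $\delta$-closed. Indeed, let $x\in Y_\lambda\cap\delta$ and $p(x)\le\xi<\lambda$. Some $\eta\in(x,\delta)$ has $\xi<h(\eta)\le\lambda$, and $h(\eta)\in D_x$. As $D_x$ is closed, $\lambda\in D_x$.
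\item[(iii)] $\lambda=\kappa$ if and only if $\delta$ is long. One direction follows from (i). If $\delta$ is not long, then $Y_{\lambda'}\cap\delta$ is cofinal for some $\delta$-closed $\lambda'<\kappa$, and so $\lambda\le\lambda'$.
\end{enumerate}
Now put $D_0=\kappa$ and
\[
D_x=\begin{cases}
(p(x-1),\kappa)&\text{if $x$ is a successor},\\
(\ul h(x),\kappa)&\text{if $x$ is a limit that is not long},\\
\{\lambda<\kappa:\sup(Y_\lambda\cap x)\in K_x\}&\text{if $x$ is long}.
\end{cases}
\]
The second set is a club by (iii). The third is a club since $\lambda\mapsto\sup(Y_\lambda\cap x)$ is a continuous, non-decreasing, cofinal map from $\kappa$ into $x$.

\smallskip\noindent\emph{Injectivity.}
Suppose that $\delta<\delta'$ in $C$ satisfy $\ul g(\delta)=\ul g(\delta')$ and $\ul h(\delta)=\ul h(\delta')=\lambda$. If $\lambda=\kappa$, then $\delta$ is long and hence settled, which contradicts Lemma \ref{selection}. So $\lambda<\kappa$. Let $x$ be the least element of $Y_\lambda$ with $x\ge\delta$. By (i) and (ii), we have
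\[
x<\delta',\qquad\lambda\in D_x,\qquad\sup(Y_\lambda\cap x)=\delta.
\]
If $x$ is a successor, then $x-1\in Y_\lambda$, contradicting the choice of $x$. If $x$ is a limit that is not long, then $\ul h(x)<\lambda$. By (i), $Y_\lambda$ is then cofinal in $x$, so $x=\delta$, contradicting $\ul h(\delta)=\lambda$. Hence $x$ is long and $\delta\in K_x$. As $\delta\in C$, this forces $x\in C$, so $x$ is settled. By (2), $a(x)<\ul g(\delta')\le\ul g(x)$, although $\delta'>x$. This again contradicts Lemma \ref{selection}. Therefore $(g,h)$ is a clock.
\end{proof}

\subsection{Singular projectum}

For the rest of this section, $\kappa$ is singular.

\begin{prop}\label{cofomega}
If $\kappa$ has cofinality $\omega$ and $\alpha$ is not recursively Mahlo, then $\alpha$ has a clock.
\end{prop}
\begin{proof}
Let $(\kappa_i:i<\omega)\in L_\alpha$ be increasing and cofinal in $\kappa$, and let $C\subseteq C_0$ be an $\alpha$-club without admissible elements. Put
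\[
S_i=\{\eta:\exists e<\kappa_i\ (\eta\in W_e\wedge\otp(W_e\cap\eta)<\kappa_i)\}.
\]
This set injects $\alpha$-recursively into $\kappa_i\times\kappa_i$, so $\otp(S_i)<\kappa$ by (A3). Let $f(\eta)=\kappa\cdot i+\otp(S_i\cap\eta)$ for the least $i$ with $\eta\in S_i$, and $f(\eta)=\kappa\cdot\omega$ if there is none.

For $\delta\in C$, Lemma \ref{candidates}(b) shows that some $S_i$ is cofinal in $\delta$. For the least such $i$ we have $\ul f(\delta)=\kappa\cdot i+\otp(S_i\cap\delta)$. This value determines $i$ and $\delta$.
\end{proof}

We now analyse an arbitrary coarse clock $f:\alpha\to\rho^n$, which remains fixed up to Proposition \ref{obstruction}. Since $\kappa$ is the largest cardinal and is singular, there is an $\alpha$-finite sequence $(E_c:c\le\rho)$ such that $E_c$ is a closed subset of $c+1$ of order type less than $\kappa$, $c\in E_c$, and $E_c\cap c$ is cofinal in $c$. (For successor $c$, this means $c-1\in E_c$.) We will use the step $c\mapsto\min(E_c\setminus x)$ from Todorcevic's walks \cite{To}.

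For finite increasing sequences $\sigma$ from $\alpha$, define finite sets $F(\sigma)\subseteq\rho+1$. Let $F(\emptyset)=\{\rho\}$. Obtain $F(\sigma\cat t)$ from $F(\sigma)$ by adding the ordinals $\min(E_c\setminus x)$ for $x<c$ in $F(\sigma)$, and the coordinates of $\min f[s,t)$ for all entries $s$ of $\sigma$. Put
\[
S(\sigma)=\Big\{\delta<\alpha:\delta\text{ is a limit and all coordinates of }\ul f(\delta)\text{ lie in}\bigcup_{c\in F(\sigma)}E_c\Big\}.
\]
Let $A(\sigma)$ be the closure of $S(\sigma)$ together with one more ordinal: $t+1$ if $\sigma$ ends in $t$, and $0$ if $\sigma$ is empty. The sets $A(\sigma)$ are uniformly $\alpha$-recursive. Since $\ul f$ is finite-to-one, (A3) shows that each $A(\sigma)$ is $\alpha$-finite and has order type less than $\kappa$.

Call $\sigma=(t_0,\dots,t_k)$ \emph{proper} if $t_i\in A(\sigma\restriction i)$ for all $i\le k$. A proper sequence is determined by its \emph{code}
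\[
\big(\otp(A(\sigma\restriction i)\cap t_i):i\le k\big)\in\kappa^{<\omega}.
\]
We recursively define proper sequences $\sigma_\eta$ ending in $\eta$. Let $\sigma_0=(0)$ and $\sigma_{\eta+1}=\sigma_\eta\cat(\eta+1)$. For limit $\delta\le\alpha$, let $\tau_\delta$ be the union of all finite sequences that are initial segments of $\sigma_\eta$ for all sufficiently large $\eta<\delta$. Call $\delta$ \emph{deep} if $\tau_\delta$ is infinite, and \emph{shallow} otherwise. For $\delta<\alpha$, let $\sigma_\delta=\sigma\cat\delta$, where $\sigma$ is the shortest finite initial segment of $\tau_\delta$ with $\delta\in A(\sigma)$. The next lemma shows that there is one. By induction on $\eta'$, we have:
\[
\text{for $\eta\le\eta'$, the entries $\le\eta$ of $\sigma_{\eta'}$ form an initial segment of $\sigma_\eta$.} \tag{$3$}
\]

\begin{lemma}\label{stack}
Let $\delta\le\alpha$ be a limit, and assume that $\sigma_\eta$ is defined for all $\eta<\delta$.
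\begin{enumerate}
\item[(a)] If $\delta$ is shallow, then for cofinally many $t<\delta$ we have $t\in A(\tau_\delta)$ and $\sigma_t=\tau_\delta\cat t$. Hence $\delta<\alpha$ and $\delta\in A(\tau_\delta)$.
\item[(b)] Let $\delta$ be deep, and let $X=\bigcup_kF(\tau_\delta\restriction k)$. Then $\tau_\delta$ is cofinal in $\delta$, and each coordinate $b$ of $\ul f(\delta)$ lies in $E_c$ for $c=\min(X\setminus b)$. Hence, if $\delta<\alpha$, then $\delta\in S(\tau_\delta\restriction k)$ for some $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For all large $\eta<\delta$, the sequence $\sigma_\eta$ properly extends $\tau_\delta$. Let $t(\eta)$ be its next entry. By (3), $\eta<\eta'$ implies $t(\eta')=t(\eta)$ or $t(\eta')>\eta$. By the definition of $\tau_\delta$, the function $t$ is not eventually constant, so its values are cofinal in $\delta$. They are as claimed by properness and (3). Finally, $A(\tau_\delta)$ is closed and bounded in $\alpha$.

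(b) Let $\tau_\delta=(t_k:k<\omega)$. If all $t_k$ were $\le\eta<\delta$, then by (3) they would all occur in the finite sequence $\sigma_\eta$. So they are cofinal in $\delta$. For each $i$, we have $\min f[t_i,\delta)=\min f[t_i,t_k)$ for large $k$, so the coordinates of this tuple lie in $X$. Thus $b$ is a supremum of elements of $X$. Also $\rho\in X$, so $c$ exists.

If $b\in X$, then $b=c\in E_c$. Otherwise $b$ is a limit point of $X$ and $b<c$. For each $x\in X\cap b$, the ordinal $\min(E_c\setminus x)$ belongs to $X\cap[x,c)$ and is therefore below $b$. So $b$ is a limit point of $E_c$, and $b\in E_c$.
\end{proof}

Thus $\eta\mapsto\sigma_\eta$ is a total $\alpha$-recursive function, and $\alpha$ is deep.

\begin{prop}\label{upgrade}
If $\kappa$ is singular and $\alpha$ has a coarse clock, then $\alpha$ has a clock with two coordinates.
\end{prop}
\begin{proof}
Order $\kappa^{<\omega}$ first by length and then lexicographically. Let $h(\eta)$ be the position of the code of $\sigma_\eta$. If $\delta$ is shallow, then Lemma \ref{stack}(a) shows that $\ul h(\delta)$ is the position of the code of $\tau_\delta\cat\delta$. If $\delta$ is deep, then $\ul h(\delta)$ is the order type of $\kappa^{<\omega}$. So $\ul h$ distinguishes each shallow ordinal from all other limit ordinals. By Lemma \ref{selection}, it now suffices to give a list for which all deep $\delta<\alpha$ are settled.

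The indices are the pairs $e=(u,c)$ with $\emptyset\ne u\in\kappa^{<\omega}$ and $c\in(\rho+1)^n$. We well-order them $\alpha$-finitely, with shorter $u$ coming first. The rank of $e$ is $\|c\|$. By recursion, put $\eta\in T_e$ if and only if
\begin{itemize}
\item $u$ is the code of an initial segment $\sigma\cat t$ of $\sigma_\eta$ with $c\in F(\sigma)^n$, and
\item for each coordinate $i$, there is $s\le\eta$ with $f_i(s)\le c_i$ that is greater than all elements of $T_e\cap\eta$.
\end{itemize}
Let $\delta<\alpha$ be deep. Then $(u,c)$ is active at $\delta$ if and only if $u$ codes an initial segment $\sigma\cat t$ of $\tau_\delta$ with $c\in F(\sigma)^n$, and $\ul f(\delta)\le c$.

For each $k$, the sequence $\sigma_\eta\restriction k$ is constant on a final segment of $\delta$. Only finitely many of the sets $T_{(u,c)}$ with $u$ of length at most $k$ meet that segment. This gives (S2).

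For (S1), let $X$ be as in Lemma \ref{stack}(b). The description above shows that there are active pairs, and that those of least rank have $c_i=\min(X\setminus\ul{f_i}(\delta))$ for all $i$. Let $(u,c)$ be such a pair, with $u$ coding $\sigma\cat t$. By Lemma \ref{stack}(b), $\delta\in S(\sigma)$. Hence $\sigma_\delta=\sigma'\cat\delta$ for some $\sigma'\subseteq\sigma$. So $t$ is not an entry of $\sigma_\delta$, nor, by (3), of any later $\sigma_\eta$. Therefore $T_{(u,c)}\subseteq\delta$.
\end{proof}

The same analysis shows when a coarse clock is impossible.

\begin{prop}\label{obstruction}
Suppose that $\kappa$ is singular and $\alpha$ has a coarse clock.
\begin{enumerate}
\item[(a)] Some cofinal map from $\omega$ into $\alpha$ is definable over $L_\alpha$.
\item[(b)] If $\alpha$ is recursively Mahlo, then $L_{\alpha+1}\setminus L_\alpha$ contains a subset of $\omega$.
\end{enumerate}
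\end{prop}
\begin{proof}
The sequence $\tau_\alpha=(t_k:k<\omega)$ proves (a).

For (b), let $r=\ul f(\alpha)$. Given $k_0<k_1<\dots$ and an increasing sequence $(s_k)$ of ordinals below $\alpha$, put $m_l=\min f[s_{k_l},s_{k_{l+1}})$ and consider the condition
\[
\text{there is }x\in\textstyle\prod_iE_{r_i}\text{ with }m_l\le x\le m_{l+1}. \tag{$4_l$}
\]
We choose the $k_l$ so that $\tau_\alpha$ satisfies $(4_l)$ for all $l$. The tuples $M_k=\min f[t_k,\alpha)$ are non-decreasing with supremum $r$. Let $k_0$ be so large that $M_{k_0}$ agrees with $r$ in every coordinate in which the supremum is attained. Let $k_{l+1}>k_l$ be least such that $\min f[t_{k_l},t_{k_{l+1}})=M_{k_l}$ and some element of $\prod_iE_{r_i}$ lies between $M_{k_l}$ and $M_{k_{l+1}}$. It exists because $E_{r_i}$ contains $r_i$ and is cofinal in $r_i$. The sequence $(k_l)$ is definable over $L_\alpha$.

Suppose that (b) fails. Then $(k_l)\in L_\alpha$. For each $l$, the set of $\eta$ such that $\sigma_\eta$ has length greater than $k_{l+2}$ and satisfies $(4_l)$ is unbounded in $\alpha$, and it is $\alpha$-recursive uniformly in $l$. By (A2), unboundedly many admissible $\delta>\kappa$ are limit points of all these sets and have the property that the relation $\eta\in A(\sigma)$ restricts to a $\delta$-recursive one.

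Such a $\delta$ is deep. Otherwise $A(\tau_\delta)\cap\delta$ would be a $\delta$-recursive cofinal subset of $\delta$ of order type less than $\kappa$. It follows that $\tau_\delta$ satisfies $(4_l)$ for all $l$. The corresponding $m_l$ are non-decreasing with supremum $\ul f(\delta)$. As the sets $E_{r_i}$ are closed, $\ul f(\delta)\in\prod_iE_{r_i}$. But by (A3), the limit ordinals with this property are bounded in $\alpha$, a contradiction.
\end{proof}

\section{The u-weak ordinals}

We can now answer Carl's question.

\begin{thm}\label{main}
An ordinal $\alpha>\omega$ is u-weak if and only if it is admissible and satisfies one, and hence all, of the following equivalent conditions.
\begin{enumerate}
\item[(a)] For each $\rho<\alpha$ and each $\alpha$-recursive $f:\alpha\to\rho\times\rho$, there are limit ordinals $\delta<\delta'<\alpha$ with $\ul f(\delta)=\ul f(\delta')$.
\item[(b)] For all $\rho<\alpha$ and $0<n<\omega$, each $\alpha$-recursive $f:\alpha\to\rho^n$ has the same inferior limit at infinitely many elements of any given $\alpha$-club.
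\item[(c)] The $\alpha$-wITRM-decidable subsets of $\alpha$ are exactly the $\alpha$-recursive ones.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{admissible}, we may assume that $\alpha$ is admissible. If $\alpha$ is not u-weak, then it has a coarse clock by Lemma \ref{extract}, i.e., (b) fails. If it has a coarse clock, then $\alpha^*<\alpha$ and $\alpha$ is not $\alpha$-Mahlo by Lemma \ref{upper}. Proposition \ref{regular} or Proposition \ref{upgrade} then yields a clock with two coordinates, so (a) fails. If (a) fails, then by Lemma \ref{run} all $\Sigma_1(L_\alpha)$ subsets of $\alpha$ are decidable, so (c) fails. Finally, if $\alpha$ is u-weak, then all halting computations belong to $L_\alpha$, and (c) holds by (M2).
\end{proof}

\begin{thm}\label{classification}
Let $\alpha>\omega$ be admissible.
\begin{enumerate}
\item If $L_\alpha$ has no largest cardinal, or its largest cardinal is regular in $L_\alpha$, then $\alpha$ is u-weak if and only if it is recursively $\alpha$-Mahlo.
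\item Suppose that $L_\alpha$ has a largest cardinal $\kappa$, which is singular of cofinality $\nu$ in $L_\alpha$, and that
\[
\text{every bounded subset of $\kappa$ in $L_{\alpha+1}$ belongs to $L_\alpha$.} \tag{$*$}
\]
If $\nu=\omega$, then $\alpha$ is u-weak if and only if it is recursively Mahlo. If $\nu>\omega$, then $\alpha$ is u-weak.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemmas \ref{extract} and \ref{upper}, every $\alpha$-Mahlo $\alpha$ is u-weak. By Lemma \ref{stable}, this settles the case $\alpha^*=\alpha$. So assume that $\alpha^*<\alpha$; then $\alpha^*$ is the largest cardinal of $L_\alpha$. Part (1) follows from Proposition \ref{regular} and Lemma \ref{run}.

In (2), let first $\nu=\omega$. If $\alpha$ is not recursively Mahlo, it has a clock by Proposition \ref{cofomega}. If it is, then $(*)$ and Proposition \ref{obstruction}(b) exclude a coarse clock.

Now let $\nu>\omega$, and suppose that $\alpha$ is not u-weak. Proposition \ref{obstruction}(a) gives a definable sequence $(t_k:k<\omega)$ cofinal in $\alpha$. By (A3), the ordinals $p(t_k)$ are cofinal in $\kappa$. Using an $\alpha$-finite increasing cofinal map from $\nu$ into $\kappa$, we obtain a cofinal map from $\omega$ into $\nu$ that is definable over $L_\alpha$. It is coded by a bounded subset of $\kappa$, so it belongs to $L_\alpha$ by $(*)$. This contradicts the regularity of $\nu$ in $L_\alpha$.
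\end{proof}

If $\alpha<\alpha'$ are admissible and $\kappa$ is a cardinal of $L_{\alpha'}$, then $(*)$ holds for $\alpha$ by (A4). So for each $\kappa$, at most one $\alpha$ escapes Theorem \ref{classification}. Even for this $\alpha$, one further degree of Mahloness suffices.

\begin{corollary}\label{exceptional}
Let $\alpha$, $\kappa$ and $\nu$ be as in Theorem \ref{classification}(2), but do not assume $(*)$. If $\nu=\omega$, then being $1$-Mahlo is necessary and being $2$-Mahlo is sufficient for $\alpha$ to be u-weak. If $\nu>\omega$, then being $1$-Mahlo is sufficient.
\end{corollary}
\begin{proof}
The proof of necessity above did not use $(*)$. For sufficiency, suppose that $\alpha$ has a coarse clock $f:\alpha\to\rho^n$, so that $\alpha^*=\kappa$. There is an $\alpha$-club $C$ of ordinals $\delta>\rho,\kappa$ such that $f\restriction\delta$ and $p\restriction L_\delta$ are $\Sigma_1(L_\delta)$, and $L_\delta$ contains a cofinal map from $\nu$ into $\kappa$.

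Let $\delta\in C$ be admissible. Then $\kappa$ is the largest cardinal of $L_\delta$ and has cofinality $\nu$ there. Also, $\delta$ satisfies $(*)$ and has the coarse clock $f\restriction\delta$. By Theorems \ref{main} and \ref{classification}, $\nu=\omega$ and $\delta$ is not $1$-Mahlo. Thus $C$ has no $1$-Mahlo element, and it has no admissible element if $\nu>\omega$.
\end{proof}

\begin{corollary}\label{least}
Let cardinals be computed in $L$. The least u-weak ordinal above $\kappa$ is
\begin{enumerate}
\item the least $\alpha>\kappa$ that is recursively $\alpha$-Mahlo, if $\kappa$ is $\omega$ or any other regular cardinal;
\item the least recursively Mahlo ordinal above $\kappa$, if $\kappa=\aleph_\omega$;
\item the least admissible ordinal above $\kappa$, if $\kappa=\aleph_{\omega_1}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\alpha$ be the least ordinal above $\kappa$ that is u-weak or has the stated property. A cardinal $\beta>\kappa$ of $L_\alpha$ would be $\beta$-Mahlo by (A4) and Lemma \ref{stable}, and hence u-weak. So $\kappa$ is the largest cardinal of $L_\alpha$. In (2) and (3), the sequence of cardinals below $\kappa$ is definable over $L_\kappa$, so $\kappa$ has the same cofinality in $L_\alpha$ as in $L$. Moreover, $(*)$ holds because $\kappa$ is a cardinal of $L$. By Theorem \ref{classification}, $\alpha$ has both properties.
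\end{proof}

\section{Further Work}

The different behaviour at $\aleph_\omega$ and $\aleph_{\omega_1}$ is reminiscent of S.~Friedman's negative solution to Post's problem at $\aleph_{\omega_1}$ \cite{Fr}. It would be interesting to know whether u-weakness corresponds to a degree-theoretic property of $\alpha$. We end with three more specific questions.

\begin{question}
When $(*)$ fails, Corollary \ref{exceptional} leaves one degree of Mahloness at which we have only the criterion of Theorem \ref{main}. Which fine-structural property of $L_\alpha$ decides u-weakness there?
\end{question}

\begin{question}
Can $\rho\times\rho$ be replaced by $\rho$ in Theorem \ref{main}(a)? The proof of Proposition \ref{regular} shows that it can when $\alpha^*=\omega$.
\end{question}

\begin{question}
If $\alpha$ is admissible but not u-weak, then $\alpha$-wITRMs decide all subsets of $\alpha$ in $L_{\alpha+1}$. What exactly do they decide?
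\end{question}

\begin{thebibliography}{99}

\bibitem{Ba} J. Barwise. \emph{Admissible Sets and Structures}. Springer, 1975.

\bibitem{Book} M. Carl. \emph{Ordinal Computability. An Introduction to Infinitary Machines}. De Gruyter, 2019.

\bibitem{Space} M. Carl. Space and time complexity for Infinite Time Turing Machines. arXiv preprint, May 2019.

\bibitem{Zoo} M. Carl. Taming Koepke's Zoo II: Register machines. \emph{Ann. Pure Appl. Logic} 173 (2022). arXiv:1907.09513.

\bibitem{Lower} M. Carl. Lower bounds on $\beta(\alpha)$ and other properties of $\alpha$-ITRMs. arXiv:2102.13531.

\bibitem{Melodies} M. Carl. The strange world of transfinite melodies -- recognizability for weak and strong infinite time $\alpha$-register machines. arXiv:2205.04939.

\bibitem{Fr} S. D. Friedman. Negative solutions to Post's problem, II. \emph{Ann. of Math.} 113 (1981).

\bibitem{Ko1} P. Koepke. Infinite time register machines. In: \emph{Logical Approaches to Computational Barriers (CiE 2006)}. Springer, 2006.

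\bibitem{Ko2} P. Koepke. Ordinal computability. In: \emph{Mathematical Theory and Computational Practice (CiE 2009)}. Springer, 2009.

\bibitem{KM} P. Koepke, R. Miller. An enhanced theory of infinite time register machines. In: \emph{Logic and Theory of Algorithms (CiE 2008)}. Springer, 2008.

\bibitem{KS} P. Koepke, B. Seyfferth. Ordinal machines and admissible recursion theory. \emph{Ann. Pure Appl. Logic} 160 (2009).

\bibitem{RA} W. Richter, P. Aczel. Inductive definitions and reflecting properties of admissible ordinals. In: \emph{Generalized Recursion Theory}. North-Holland, 1974.

\bibitem{Sa} G. E. Sacks. \emph{Higher Recursion Theory}. Springer, 1990.

\bibitem{So} R. I. Soare. \emph{Recursively Enumerable Sets and Degrees}. Springer, 1987.

\bibitem{To} S. Todorcevic. Partitioning pairs of countable ordinals. \emph{Acta Math.} 159 (1987).

\end{thebibliography}

\end{document}
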